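# A pairing proof that adaptive sampling works for minimum-norm k-clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulyassary and Swamy proved that adaptive sampling with $O(k)$ centers gives a constant-factor approximation to $k$-clustering under any monotone symmetric norm. We give a short, self-contained proof of their theorem, with the same algorithm, hypotheses and approximation ratio. We pair the nearest client of each optimal cluster with the farthest, the second nearest with the second farthest, and so on, and apply the triangle inequality to each pair. The proved success probability rises from below $1/100$ to $14/15$. We also give a uniform-sampling variant with a still shorter analysis, whose leading constant is $4$ instead of $35$.

## 1. The theorem

Let $(C,d)$ be a metric space of $n$ clients. Let $f$ be a norm on $\mathbb R^n$ that is *symmetric* (invariant under permuting coordinates) and *monotone* ($f(x)\le f(y)$ whenever $0\le x\le y$). Scale $f$ so that $f(1,0,\dots,0)=1$. A set $S\subseteq C$ of centers has cost vector $d(C,S)=(d(j,S))_{j\in C}$. *Minimum-norm $k$-clustering* asks for $k$ centers minimizing $f(d(C,S))$.

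Fix an optimal solution $O$, and put $o_j=d(j,O)$ and $\mathrm{OPT}=f(o)$. Assigning each client to a nearest center of $O$ splits $C$ into at most $k$ *clusters*. Clients $i,j$ in the same cluster satisfy $d(i,j)\le o_i+o_j$.

For $x\in\mathbb R^n_{\ge0}$, let $x^\downarrow$ be $x$ sorted in non-increasing order, and let $\mathrm{Top}_m(x)=\sum_{r\le m}x^\downarrow_r$. Write $z^+=\max\{z,0\}$.

Fix constants $\varepsilon,\delta>0$. Let $L\subseteq[n]$ consist of $1$ and those of its iterates under $\ell\mapsto\lceil(1+\delta)\ell\rceil$ that are at most $n$. For $r\in[n]$, let $p(r)$ be the largest element of $L$ that is at most $r$. Then

$$p(r)\le r<(1+\delta)\,p(r).\tag{1}$$

A non-increasing sequence of *thresholds* $(t_\ell)_{\ell\in L}$ is *valid* if

$$o^\downarrow_\ell\le t_\ell\le\max\{(1+\varepsilon)o^\downarrow_\ell,\ \varepsilon\,\mathrm{OPT}/n\}\qquad\text{for all }\ell\in L.$$

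Define $b_r=t_{p(r)}$ and $B_m=b_1+\dots+b_m=\mathrm{Top}_m(b)$. Given the current center set $S$, call $\ell\in L$ *costly* if

$$\mathrm{Top}_\ell(d(C,S))>35(1+\varepsilon)B_\ell .$$

**Algorithm A** ([PS26, Algorithm 1]). Run $N=\lceil35(k+\sqrt k)\rceil$ rounds. In the first round, open a uniformly random client. In each later round:

1. Let $\ell$ be the largest costly index, or $1$ if there is none.
2. Open a client $j$ drawn with probability proportional to $w_j=(d(j,S)-3t_\ell)^+$.

If all weights vanish, skip the round. We will see that this happens only when no index is costly.

**Theorem 1** ([PS26, Theorem 3.7], with a larger success probability). *Given valid thresholds, Algorithm A runs in $O(nk)$ time and opens at most $N=O(k)$ centers. With probability at least $14/15$, its output satisfies*

$$f(d(C,S))\le35(1+\varepsilon)^3(1+\delta)^2\,\mathrm{OPT}.$$

### Previous work

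Adaptive sampling goes back to [ORSS06] and to Arthur and Vassilvitskii [AV07]. Aggarwal, Deshpande and Kannan [ADK09] showed that $O(k)$ samples give a constant-factor approximation for $k$-means. Kaplan and Naori [KN26] recently sharpened the analysis for sums of powers of distances, with tight bounds for $k$-median. Chakrabarty and Swamy [CS19] introduced minimum-norm $k$-clustering and gave an LP-based $(408+\varepsilon)$-approximation with $k$ centers. Pulyassary and Swamy analyzed adaptive sampling for one $\mathrm{Top}_\ell$ norm in [PS25] and for general $f$ in [PS26].

The simplest earlier proof of Theorem 1 that I know is the one in [PS26]. For every cluster and index $\ell$, it defines a radius, a core, and a notion of being $\ell$-good. It then has five steps:

1. If all clusters are $\ell$-good, the $\mathrm{Top}_\ell$ cost is small.
2. Opening a point of the core makes a cluster good.
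3. The cores of a cluster are nested as $\ell$ varies.
4. Each sample hits the core of a bad cluster with probability at least $1/35$ while the cost is large.
5. A supermartingale and the Azuma–Hoeffding inequality give success probability at least $1-e^{-1/140}$.

Step 4 is the main difficulty. It is imported from [PS25, Lemma 4.28], which uses a second notion of core, defined separately for clusters close to and far from the current centers.

### What is new

We replace steps 1–4, including the imported lemma, by a fixed pairing of the clients and one inequality about a single pair, inequality (3) below. We need no cluster radii, cluster costs or close/far distinction. Markov's inequality replaces step 5. Section 3 gives a further new result, a uniform-sampling algorithm with better constants.

Several ideas are borrowed. Showing that each round settles a new cluster with constant probability is the strategy of [ADK09]. The observation that progress at the largest costly index persists is from [PS26]. Splitting a cluster into its nearer and farther halves appears in Meyerson's analysis of online facility location [Mey01]. The passage from $\mathrm{Top}_\ell$ bounds to $f$ is standard [HLP34, CS19, IS21], and we reprove it for completeness.

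## 2. Proof of Theorem 1

### 2.1 The pairing

List the clients of each cluster in non-decreasing order of $o_j$. Pair the first with the last, the second with the second to last, and so on. The middle client of an odd cluster is paired with itself. Write each pair as $\{i,j\}$ with $i$ listed no later than $j$, and call $i$ *inner*. No inner client of the cluster is listed after $j$, so

$$o_s\le o_j\quad\text{for every inner client $s$ in the cluster of }\{i,j\}.\tag{2}$$

Call a round *active* if it is not the first and it starts with some costly index. Consider an active round with largest costly index $\ell$, and put $t=t_\ell$. In this round, call a client $s$

- *central* if $s$ is inner or $o_s\le t$;
- *useful* if $s$ is central and $S$ contains no central client of its cluster.

As $S$ grows, the set of costly indices shrinks, so $t$ never decreases. A central client therefore stays central, and a useful client is drawn at most once from each cluster. Thus **at most $k$ active rounds draw a useful client.**

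**Lemma 2.** *Whatever the history, an active round draws a useful client with probability at least $7/16$.*

*Proof.* Let $U$ be the set of useful clients, and write $w(X)=\sum_{j\in X}w_j$. We claim that every pair $Q=\{i,j\}$ satisfies

$$w(Q\setminus U)\le w(Q\cap U)+4o_j\cdot\mathbf 1[o_j>t].\tag{3}$$

Suppose first that $S$ contains a central client $s$ of the pair's cluster. By (2), $o_s\le\max\{t,o_j\}$, so $i$ and $j$ both lie within $2\max\{t,o_j\}$ of $s$. If $o_j\le t$, both have weight $0$. Otherwise each has weight at most $2o_j$. So (3) holds.

Now suppose that $S$ contains no such client. Then $i$ is useful. If $j$ is useful too, the left side of (3) is $0$. If not, then $o_j>t$ and $w_j\le w_i+d(i,j)\le w_i+2o_j$. This proves (3).

Fewer than $\ell$ clients have $o_j>t$, because $o^\downarrow_\ell\le t$. Also $o^\downarrow_r\le o^\downarrow_{p(r)}\le b_r$ for all $r$. Summing (3) over all pairs and adding $w(U)$ to both sides therefore gives

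$$w(C)\le2w(U)+4\,\mathrm{Top}_\ell(o)\le 2w(U)+4B_\ell .$$

On the other hand, $\ell$ is costly and $\ell t\le B_\ell$, so

$$w(C)\ge\mathrm{Top}_\ell(d(C,S))-3\ell t>35B_\ell-3B_\ell=32B_\ell .$$

Hence $w(C)>0$ and $w(C)\le2w(U)+w(C)/8$. That is, $w(U)/w(C)\ge7/16$. ∎

Let $T$ be the number of active rounds. By Lemma 2, the expected number of useful draws is at least $\frac7{16}\mathbb E[T]$, so $\mathbb E[T]\le16k/7$. If some index is still costly at the end, then $T=N-1\ge35k$. By Markov's inequality, this has probability at most $16/245<1/15$.

So **with probability at least $14/15$, no index is costly at the end.** This completes the analysis of the sampling.

### 2.2 From Top norms to $f$

**Lemma 3** (standard). *Let $x,y\in\mathbb R^n_{\ge0}$.*

*(a) If $\mathrm{Top}_m(x)\le\mathrm{Top}_m(y)$ for all $m\in[n]$, then $f(x)\le f(y)$.*

*(b) If $\lambda\ge1$ and $x^\downarrow_r\le y^\downarrow_{\lceil r/\lambda\rceil}$ for all $r\in[n]$, then $f(x)\le\lambda f(y)$.*

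*(c) For valid thresholds, $f(b)\le(1+\varepsilon)^2(1+\delta)\,\mathrm{OPT}$.*

*Proof.* (a) This is the classical majorization inequality. Take a subgradient $g$ of $f$ at $x$, so that $\langle g,x\rangle=f(x)$ and $\langle g,z\rangle\le f(z)$ for all $z$. Put $h=(g^+)^\downarrow$ and $h_{n+1}=0$. Rearrangement and summation by parts give

$$f(x)\le\langle h,x^\downarrow\rangle=\sum_{m=1}^n(h_m-h_{m+1})\mathrm{Top}_m(x)\le\langle h,y^\downarrow\rangle .$$

The right side equals $\langle g,z\rangle$, where $z$ is a permutation of $y$ with the coordinates at which $g<0$ set to zero. It is thus at most $f(z)\le f(y)$.

(b) Apply (a) to $x$ and $\lambda y$, using

$$\mathrm{Top}_m(x)\le\int_0^m y^\downarrow_{\lceil u/\lambda\rceil}\,du=\lambda\int_0^{m/\lambda}y^\downarrow_{\lceil v\rceil}\,dv\le\lambda\,\mathrm{Top}_m(y).$$

(c) By (1), $p(r)\ge\lceil r/(1+\delta)\rceil$. Validity then gives

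$$b_r\le(1+\varepsilon)\,o^\downarrow_{\lceil r/(1+\delta)\rceil}+\varepsilon\,\mathrm{OPT}/n .$$

By (b), the triangle inequality and $f(1,\dots,1)\le n$,

$$f(b)\le\big((1+\varepsilon)(1+\delta)+\varepsilon\big)\mathrm{OPT}\le(1+\varepsilon)^2(1+\delta)\,\mathrm{OPT}.\qquad∎$$

Suppose now that no index is costly, and let $x=d(C,S)$. For every $m\in[n]$, (1) gives

$$\mathrm{Top}_m(x)\le\frac m{p(m)}\mathrm{Top}_{p(m)}(x)\le35(1+\varepsilon)(1+\delta)\,\mathrm{Top}_m(b).$$

By Lemma 3(a) and (c), $f(x)\le35(1+\varepsilon)^3(1+\delta)^2\,\mathrm{OPT}$, as required.

### 2.3 Running time

Updating the distances and drawing a sample take $O(n)$ time per round. To compute all $\mathrm{Top}_\ell(d(C,S))$, go through $L$ in decreasing order. At each $\ell$, use linear-time selection to keep the $\ell$ largest of the entries kept so far, and add them up. Since $L$ grows geometrically, this takes $O(n+\sum_{\ell\in L}\ell)=O(n)$ time for fixed $\delta$. There are $O(k)$ rounds. Theorem 1 is proved. ∎

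## 3. A variant with uniform sampling

If we may change the algorithm, even the pairing becomes unnecessary. Ding, Yu and Wang [DYW19] sample uniformly among far points for $k$-center with outliers. We combine their idea with the largest-index rule of [PS26]. Fix a constant $\lambda>1$.

**Algorithm B.** Start with $S=\emptyset$, taking $d(j,\emptyset)=\infty$. Write $F_\ell=\{j:d(j,S)>2t_\ell\}$. While some $\ell\in L$ has $|F_\ell|>\lambda(\ell-1)$, take the largest such $\ell$ and open a uniformly random client of $F_\ell$.

**Theorem 4.** *Given valid thresholds, Algorithm B opens at most $\frac\lambda{\lambda-1}k$ centers in expectation and takes $O(n)$ time per round. Its output always satisfies*

$$f(d(C,S))\le2\lambda(1+\varepsilon)^2(1+\delta)\,\mathrm{OPT}.$$

*Proof.* Each round opens a new client, so the algorithm stops. The sets $F_\ell$ only shrink, so the threshold in use never decreases.

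Call a draw $s\in F_\ell$ *good* if $o_s\le t_\ell$. At most $\ell-1$ clients violate this, so each draw is good with conditional probability at least $1-1/\lambda$. No cluster receives two good draws: the later one, drawn from $F_\ell$, would lie within $2t_\ell$ of the earlier one. Hence $(1-1/\lambda)\,\mathbb E|S|\le k$.

Let $x$ be the final cost vector. For $r\in[n]$ and $\ell=p(\lceil r/\lambda\rceil)$, we have $|F_\ell|\le\lambda(\ell-1)<r$. Thus $x^\downarrow_r\le2t_\ell=2b_{\lceil r/\lambda\rceil}$, and Lemma 3(b) and (c) give the cost bound.

The test for $\ell$ compares $2t_\ell$ with the distance of rank $\lfloor\lambda(\ell-1)\rfloor+1\le\lambda\ell$, and fails if this rank exceeds $n$. These ranks sum to $O(n)$, so the selection procedure of Section 2.3 performs all tests in $O(n)$ time. ∎

For example, take $\lambda=2$ and stop after at most $4k$ rounds. By Markov's inequality, with probability at least $1/2$ this gives ratio $4(1+\varepsilon)^2(1+\delta)$, in $O(nk)$ time. Taking $\lambda=1+\eta$ gives leading constant $2(1+\eta)$ with at most $(1+1/\eta)k$ centers in expectation.

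## 4. Remarks

**Finding thresholds.** As in [CS19, IS21, PS26], enumeration removes the assumption that valid thresholds are given. The value $D=o^\downarrow_1\le\mathrm{OPT}$ is one of at most $n^2$ distances. If $D=0$, zero thresholds are valid. Otherwise, let $M\ge0$ be the least integer with $(1+\varepsilon)^M\ge n/\varepsilon$. Rounding each $o^\downarrow_\ell$ up to the grid $\{(1+\varepsilon)^i\varepsilon D/n:0\le i\le M\}$ gives valid thresholds. For each $D$, there are at most $2^{M+|L|}=n^{O(1)}$ non-increasing sequences on this grid. Running Algorithm A on all of them and keeping the best output gives the polynomial-time bicriteria approximation.

**Exponentially small failure probability.** Let $E_m$ be the event that rounds $2,\dots,m+1$ of Algorithm A are all active, and let $X_m\le k$ count their useful draws. Lemma 2 and induction give $\mathbb E[2^{-X_m}\mathbf 1_{E_m}]\le(25/32)^m$. So the failure probability in Theorem 1 is in fact at most $2^k(25/32)^{35k}\le e^{-7k}$.

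**Separate facilities.** When centers must come from a given facility set, [PS26, Section 4.2] opens the facility nearest to the sampled client and replaces the constants $3$ and $35$ by $5$ and $45$. Our proof covers this version too. Call a central client useful if no central client of its cluster has been sampled. The facility opened for $s$ is within $o_s$ of $s$, so in the first case of (3) the distance bound becomes $3\max\{t,o_j\}$. Then (3) holds with $6$ in place of $4$, and $w(C)>40B_\ell$. An active round thus draws a useful client with probability at least $17/40$. The rest is unchanged and yields their ratio $45(1+\varepsilon)^3(1+\delta)^2$ with constant probability.
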